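\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{
Compressible Baker Maps and Their Entropy Constants. \\
Which Meshes Converge, and How Slowly
}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The information dimension gives the leading term, $D\ln N$, in the entropy of a fractal sorted into $N$ bins. Here I determine the next term for every linear compressible Baker Map. The remainder tends to a constant, R\'enyi's dimensional entropy, if and only if two contraction ratios have incommensurate logarithms. The constant is given by a formula and is the same for all sequences and offsets of meshes. For algebraic ratios the error is at most a power of $1/\ln N$, and infinitely often it exceeds another such power. Hoover's time-reversible map N2 thus has an entropy constant, while the apparently better-behaved N3 has none. I also find the joint dependence on mesh and iteration number, which accounts for the conflicting dimensions reported for N2, and I extend the criterion to overlapping strips.
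\end{abstract}

\maketitle

\section{R\'enyi's Second Limit and a Baker Map Puzzle}

In 1959 R\'enyi proposed describing a distribution by two numbers\cite{renyi}. Sort it into bins of width $1/N$ and compute the entropy $H$ of the bin probabilities. The first number is the information dimension $D=\lim H/\ln N$. The second is the dimensional entropy $C=\lim\,(H-D\ln N)$. For a smooth density $C$ is Gibbs' entropy. For a fractal steady state it would be the finite part of that divergent quantity. Such an expansion is sometimes taken for granted for fractals\cite{jizba}, although mesh offsets are a recognized difficulty for singular distributions\cite{koliander}.

Hoover and Posch introduced a compressible time-reversible Baker Map, now called N2, as a model of thermostatted flow\cite{hp}. In his memoir for Francis Ree, Hoover compared it with an irreversible relative, N3\cite{hoover}. Binning N3 gave its Kaplan-Yorke dimension at once. For N2 there were three candidates: 1.7897 from mapping areas, 1.7415 from long trajectories on meshes $3^{-n}$, and the Kaplan-Yorke value 1.7337. The discrepancy became the Snook Prize problem for 2020 and again for 2021\cite{snook,hhs}.

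The leading term is classical. Farmer, Ott, and Yorke showed that generalized Baker Maps obey the Kaplan-Yorke formula\cite{foy}. Peres and Solomyak proved that $D$ exists even with overlaps\cite{ps}, Feng and Hu expressed it through a conditional entropy\cite{fh}, and a recent preprint expresses it through a random-walk entropy rate\cite{oai}. But the three numbers above come from extrapolating finite meshes, and extrapolation depends on the {\it next} term.

The closest work on such terms uses renewal theory, which Lalley applied to covering and packing numbers\cite{lalley}. Strichartz, Lau and Wang, and Olsen obtained related asymptotics for self-similar measures\cite{moments}. These works average or optimize over the placement of the cells. With commensurate ratios the method produces a periodic function, and it is a separate problem to decide whether that function is constant. Kombrink and Winter solved this problem for the Minkowski content of self-similar sets on the line\cite{kw}. I know of no earlier result establishing R\'enyi's second limit, on fixed meshes, in a fractional dimension. That limit is the subject here.

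\section{Baker Maps as Confined Random Walks}

Cut the unit square into $m\ge2$ vertical slabs of widths $p_i>0$. Stretch slab $i$ to full width and squeeze it vertically with
\[
f_i(y)=b_i+r_iy \ ,\qquad 0<r_i<1 \ .
\]
The ``strips'' $f_i[0,1]$ lie in $[0,1]$ and, until Section X, have disjoint interiors. Gaps are allowed. The coordinates $x,y=(q\mp p+\sqrt2)/(2\sqrt2)$ put Hoover's diamond-shaped maps in this form. Their contracting steps, with probabilities in parentheses, are:
\begin{verbatim}
N2         : y/3 (2/3)   (1+2y)/3 (1/3)
N3         : y/3 (2/3)   (1+ y)/3 (1/6)   (2+ y)/3 (1/6)
N3 inverse : x/6 (1/3)   (1+ x)/6 (1/3)   (1+2x)/3 (1/3)
\end{verbatim}
The inverse of N2 has the same steps as N2, taken in $x$.

After $n$ iterations a uniform density is still uniform in $x$, and has a distribution $\mu^{(n)}$ in $y$. These converge weakly to the self-similar measure $\mu=\sum p_if_i\mu$. Put
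\[
a_i=-\ln r_i \ ;\quad h=-\sum p_i\ln p_i \ ;\quad \chi=\sum p_ia_i \ ;\quad D=h/\chi \ .
\]
The Lyapunov exponents are $h$ and $-\chi$, so the Kaplan-Yorke dimension is $1+D$. I assume that the map is compressible, meaning that some $p_i\ne r_i$. Jensen's inequality then gives $D<1$. It also gives $0<D_2\le D$ for the correlation dimension, defined by $\sum p_i^2r_i^{-D_2}=1$.

The {\it rank} $\rho$ is the dimension of the span of the $a_i$ over the rationals. N3 has rank one. N2 and both inverse maps have rank two.

Let $Y$ have distribution $\mu$. For a mesh of width $e^{-t}$ and offset $\theta$ (modulo 1), let $H(t,\theta)$ be the entropy of the bin number $Q=\lfloor e^tY+\theta\rfloor$. The remainder is
\[
R(t,\theta)=H(t,\theta)-Dt \ ,\qquad R_N=R(\ln N,0) \ .
\]
An $N\times N$ mesh on the square has entropy $(1+D)\ln N+R_N$. Bars denote averages over $\theta$, as in Varj\'u's entropy at a scale\cite{varju}, and $\langle\cdot\rangle$ denotes other expectations. The positive constants $K$ and $c$ depend only on the map and may change from line to line.

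\section{N2 Has an Entropy Constant While N3 Does Not}

Define a positive measure on pairs $y<z$,
\[
\Lambda(dy,dz)=\frac{\mu(dy)\,\mu(dz)}{\mu[y,z]} \ ,
\]
and let $\Lambda_0$ be the part with $y$ and $z$ in different strips.

\medskip\noindent{\bf Theorem 1.} {\it Consider any compressible Baker Map.}

{\it (a) If $\rho\ge2$ then $R(t,\theta)\to C$ as $t\to\infty$, uniformly in $\theta$, where
\[
C=D+\frac{D}{2\chi}\sum p_ia_i^2+\frac1\chi\iint\ln(z-y)\,d\Lambda_0 \ . \tag*{[ C ]}
\]}

{\it (b) Suppose that some $a_i/a_j$ is irrational and is not a Liouville number. This holds whenever $\rho\ge2$ and the $r_i$ are algebraic. Then for some $\gamma>0$ we have $|R(t,\theta)-C|\le Kt^{-\gamma}$ for all $t\ge1$ and all $\theta$.}

{\it (c) For every rank $\rho\ge1$ and every real $C'$ there are infinitely many integers $N$ such that
\[
|R(\ln N,\theta)-C'|\ \ge\ c\,(\ln N)^{-(\rho-1)/(1-D_2)}\quad\text{for all }\theta \ .
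\]}

{\it In particular, R\'enyi's limit $\lim R_N$ exists if and only if $\rho\ge2$.}
\medskip

For N2 we have $D=0.73368$. Also $D_2<3/5$, because $4\cdot3^{3/5}+(3/2)^{3/5}=9.008\ldots>9$. Therefore
\[
R_N=C+O\big((\ln N)^{-\gamma}\big) \ ,\qquad \limsup_{N\to\infty}\,(\ln N)^{5/2}\,|R_N-C|=\infty \ . \tag*{[ N2 ]}
\]
The limit exists, but the error is not bounded by any positive power of the bin width.

For N3 the failure can be seen by hand. A mesh of $3N$ bins splits into three copies of a mesh of $N$ bins, so $R_{3N}=R_N$. Self-similarity gives $\mu[0,\frac12]=\frac23+\frac16\mu[0,\frac12]=\frac45$. With $D=0.78969$,
\[
R_{3^n}=0 \ ,\qquad R_{2\cdot3^n}=\ln5-\tfrac45\ln4-D\ln2=-0.0470\quad\text{for all }n \ . \tag*{[ N3 ]}
\]
The perfect convergence found for N3 belongs to the ternary meshes. The next five Sections prove Theorem 1.

\section{A Recursion for the Remainder}

For a word $w=i_1\dots i_n$ write $f_w=f_{i_1}\circ\dots\circ f_{i_n}=b_w+r_wy$, with $r_w=e^{-a_w}$ and $p_w=p_{i_1}\cdots p_{i_n}$. Let $A=\max a_i$. For $\tau>0$, choose letters independently with probabilities $p_i$ and stop as soon as $a_w\ge\tau$. The possible stopped words form a set $W(\tau)$, and $\mu=\sum_{W(\tau)}p_wf_w\mu$. The random overshoot $\Delta_\tau=a_w-\tau$ lies in $[0,A)$.

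\subsection{Two Continuity Estimates}

Let $\alpha=\min(\ln p_i/\ln r_i)$, so that $0<\alpha\le D<1$ and $p_w\le r_w^\alpha$. Every interval $J$ satisfies
\[
\mu(J)\le K|J|^\alpha \ ,\qquad \mu^{(n)}(J)\le K|J|^\alpha \ . \tag*{[ M ]}
\]
Indeed, take $|J|=e^{-\tau}<1$. The intervals $f_w[0,1]$, $w\in W(\tau)$, have disjoint interiors and lengths between $e^{-A}|J|$ and $|J|$. Boundedly many meet $J$, each with $p_w\le|J|^\alpha$. For $\mu^{(n)}$ stop also at length $n$. The additional words carry uniform densities $p_w/r_w\le|J|^{\alpha-1}$ on nonoverlapping intervals.

Next, for $0\le t,t'\le S$,
\[
|H(t,\theta)-H(t',\theta')|\le Ke^S\big(|t-t'|+|\theta-\theta'|\big)^{\alpha/2} \ . \tag*{[ H ]}
\]
Call the sum in parentheses $\eta$. We may assume $\eta\le1$. At most $Ke^S$ bins meet $[0,1]$. Their ends move by at most $K\eta$, so their probabilities change by at most $K\eta^\alpha$. Finally, $-P\ln P$ is H\"older continuous with exponent $1/2$.

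\subsection{One Step and Many Steps}

Write $Y=f_I(Y')$, where the letter $I$ is independent of $Y'$ and $Y'$ has distribution $\mu$. The chain rule $H(Q)=H(I)+H(Q|I)-H(I|Q)$ and the identity $h=D\chi$ give
\[
R(t,\theta)=\sum_ip_i\,R(t-a_i,\theta+e^tb_i)-G(t,\theta) \ , \tag*{[ R ]}
\]
with $G=H(I|Q)$. The bin determines $I$ unless it meets two strips, and at most $m-1$ bins do so. By [M], $0\le G\le Ke^{-\alpha t}$.

Iterate [R] until the word enters $W(\tau)$. For $T\ge0$ and $t\ge\tau+T$,
\[
R(t,\theta)=\sum_{w\in W(\tau)}p_w\,R(t-a_w,\theta+e^tb_w)+O(e^{-\alpha T}) \ . \tag*{[ S ]}
\]
The error is the expected sum of the $G$ terms along the way. Their first arguments exceed $T$ and are spaced at least $\min a_i$ apart, so a geometric series bounds it.

Taking $T=0$ and $\tau=t$ shows that $R$ is bounded for $t\ge0$. This recovers the classical Kaplan-Yorke result. To go further we must control both the overshoot and the offsets $e^tb_w$.

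\section{Entropy as a Sum over Separated Pairs}

For any partition of the line into intervals, the entropy of $\mu$ is
\[
\Lambda\{\,(y,z):\ y\text{ and }z\text{ lie in different intervals}\,\} \ . \tag*{[ P ]}
\]
This is an elementary identity of Crofton type. Since $\mu$ has no atoms, its distribution function carries $\Lambda$ to $du\,dv/(v-u)$ on $0<u<v<1$. The intervals become intervals of lengths $P_k$. Within one of length $P>\epsilon$, the pairs with $v-u>\epsilon$ have measure $P\ln(P/\epsilon)-P+\epsilon$. Subtract these from the same expression with $P=1$ and let $\epsilon\to0$. What remains is $-\sum P_k\ln P_k$.

In particular $\Lambda_0$ has total mass $h$. Let $\nu$ and $\nu_0$ be the images of $\Lambda$ and $\Lambda_0$ under $u=-\ln(z-y)$. A random offset separates $y$ from $z$ with probability $\min(1,e^{t-u})$. Hence
\[
\bar H(t)=\int\min(1,e^{t-u})\,d\nu(u) \ . \tag*{[ A ]}
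\]
The pairs within strip $i$ form a copy of $\Lambda$ with weight $p_i^2/p_i=p_i$, so
\[
\nu=\nu_0+\sum_ip_i\,\nu(\,\cdot-a_i) \ . \tag*{[ V ]}
\]

Two consequences of [A] will be needed. First, $\bar H$ and $\bar R$ are uniformly Lipschitz, since for almost every $t$
\[
0\le\bar H'(t)=\int_{u>t}e^{t-u}\,d\nu\le2\,[\,\bar H(t+\ln2)-\bar H(t-\ln2)\,]\le2\ln4 \ .
\]
The middle inequality compares integrands. The last holds because splitting each bin in four adds at most $\ln4$.

Second, $\bar H'-\bar H''=\nu$ in the sense of distributions. For a smooth compactly supported $\psi$ and any constant $C'$, therefore,
\[
\int\psi\,d\nu-D\int\psi\,dt=-\int(\psi'+\psi'')\,(\bar R-C')\,dt \ .
\]
Choose $0\le\psi\le1$, equal to one within $\epsilon$ of $u$ and zero beyond $2\epsilon$. For $0<\epsilon\le1$ we obtain
\[
\nu[u-\epsilon,u+\epsilon]\le4\epsilon+\frac K\epsilon\max_{|t-u|\le2\epsilon}|\bar R(t)-C'| \ . \tag*{[ B ]}
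\]
A nearly constant remainder thus forbids sharp peaks in the distribution of pair separations.

\section{On Most Meshes the Offset Does Not Matter}

Let $E(t)=\max_\theta|R(t,\theta)-\bar R(t)|$. Each bin meets at most two bins of a shifted mesh, so $E\le\ln2$. The following estimate holds for every rank. The use of a mean square, to be combined with renewal theory, follows Li and Sahlsten's treatment of Fourier decay\cite{ls}.

\medskip\noindent{\bf Lemma.} {\it Let $\beta=\alpha^3/96$. For all large real $N$, with $L=\lceil\sqrt N\,\rceil$,
\[
\frac1L\sum_{j=0}^{L-1}E(\ln(N+j))\le KN^{-\beta} \ .
\]}

{\it Proof.} Put $t=\ln N$, $T=\alpha^2t/96$, and $F=\lceil N^{\alpha/24}\rceil$. Let $v,v'$ range over $W(t-T)$. For $X=N+j$, apply [S] at $\ln X$ with this set of words and subtract the average over $\theta$.

Now make two replacements. Since $0\le\ln X-t\le N^{-1/2}$, replacing $\ln X-a_v$ by $t-a_v$ costs at most $Ke^TN^{-\alpha/4}$, by [H]. Replacing each function $R(t-a_v,\cdot)-\bar R(t-a_v)$ by its Fej\'er mean of degree $F$ costs at most $Ke^TF^{-\alpha/2}$, again by [H]. Both costs, and the error $Ke^{-\alpha T}$ in [S], are $O(N^{-\beta})$. The Fej\'er coefficients satisfy $c_{v,0}=0$ and $|c_{v,k}|\le1$, and do not depend on $j$. Thus
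\[
E(\ln X)\le\sum_{0<|k|\le F}\Big|\sum_vp_v\,c_{v,k}\,e^{2\pi ikXb_v}\Big|+KN^{-\beta} \ .
\]
Summing a geometric series in $j$, the mean square of the inner sum is at most
\[
\sum_{v,v'}p_vp_{v'}\min\Big(1,\ \frac1{L\,\|k(b_v-b_{v'})\|}\Big) \ ,
\]
where $\|\cdot\|$ is the distance to the nearest integer.

Fix $v'$. The points $b\in[0,1]$ with $\|k(b-b_{v'})\|\le N^{-1/4}$ lie in at most $F+2$ intervals of length $2N^{-1/4}$. Each $f_v[0,1]$ has length at most $e^T/N\le N^{-1/4}$. By [M], the words $v$ with $b_v$ in those intervals have total weight at most $KFN^{-\alpha/4}$. The other words contribute at most $N^{-1/4}$. By Cauchy-Schwarz, the sum over $k$ has average at most $KF^{3/2}N^{-\alpha/8}\le KN^{-\alpha/16}$. $\square$
\medskip

Taking $N=\lceil e^t\rceil$ shows that for every large $t$ there is an integer $N'$ with
\[
|\ln N'-t|\le Ke^{-t/2} \ ,\qquad E(\ln N')\le Ke^{-\beta t} \ . \tag*{[ E1 ]}
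\]
Integrating the Lemma over a unit range of $N$ bounds the mean of $E(\ln X)$ over real $X\in[N,N+L]$. Covering $[e^{T-A},e^T]$ by consecutive blocks of this kind gives
\[
\int_{T-A}^TE(t)\,dt\le Ke^{-\beta T} \ . \tag*{[ E2 ]}
\]

\section{Incommensurate Strips Give a Limit}

\subsection{Convergence and Its Rate}

I use two published forms of the renewal theorem, Propositions 2.1 and 2.2 of Ref.~\onlinecite{ls}. The first is classical. If $\rho\ge2$ then $\Delta_\tau$ converges in distribution, as $\tau\to\infty$, to the density
\[
g(\xi)=\chi^{-1}\sum_{a_i>\xi}p_i\le\chi^{-1} \ ,\qquad 0\le\xi\le A \ .
\]
The second adds a rate. If $|1-\sum p_ie^{-i\omega a_i}|\ge c|\omega|^{-l}$ for large real $|\omega|$, then for large $\tau$
\[
\Big|\langle\psi(\Delta_\tau)\rangle-\int\psi g\Big|\le K\tau^{-\kappa}\|\psi\|_{C^1} \ ,\qquad \kappa=\frac1{4l+1} \ ,
\]
where the norm is taken on $(-1,A+1)$.

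From [S] with $\tau=t-T$,
\[
E(t)\le\langle E(T-\Delta_{t-T})\rangle+Ke^{-\alpha T} \ ,\qquad
\bar R(t)=\langle\bar R(T-\Delta_{t-T})\rangle+O(e^{-\alpha T}) \ . \tag*{[ T ]}
\]
Fix a large $T$ and let $t\to\infty$. The functions $E$ and $\bar R$ are continuous by [H]. With [E2] we get $\limsup E\le Ke^{-\beta T}$. Likewise the upper and lower limits of $\bar R$ are within $Ke^{-\alpha T}$ of $\int\bar R(T-\xi)g(\xi)\,d\xi$. Since $T$ is arbitrary, $E\to0$ and $\bar R$ has a finite limit $C$. This is the convergence claimed in part (a).

For part (b), the hypothesis says that $|ka_i-k'a_j|\ge c(|k|+|k'|)^{-l/2}$ for some $l>0$ and all integer pairs $(k,k')\ne(0,0)$. For algebraic ratios this is Baker's theorem on linear forms in logarithms\cite{baker}. It follows that $\omega a_i$ and $\omega a_j$ cannot both be within $c|\omega|^{-l/2}$ of multiples of $2\pi$ when $|\omega|$ is large. Hence the real part of $1-\sum p_ie^{-i\omega a_i}$ is at least $c|\omega|^{-l}$, and the second renewal theorem applies.

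Smooth the bounded functions $E(T-\xi)$ and $\bar R(T-\xi)$ on a scale $\eta$. By [H] this changes them by at most $Ke^T\eta^{\alpha/2}$, and the results have $C^1$ norm at most $K/\eta$. For $T\le t/2$, [T] and [E2] now give
\[
E(t)+|\bar R(t)-C|\le K\big(e^{-\beta T}+e^T\eta^{\alpha/2}+t^{-\kappa}/\eta\big) \ .
\]
The choices $\eta=t^{-\kappa/2}$ and $e^T=t^{\alpha\kappa/8}$ prove part (b) with $\gamma=\alpha\beta\kappa/8$.

\subsection{The Value of the Constant}

By [A] and [V],
\[
\bar H(t)-\sum p_i\bar H(t-a_i)=\int\min(1,e^{t-u})\,d\nu_0(u) \ .
\]
Integrate from $-\infty$ to $L$, which is allowed because $\bar H(t)=e^t\bar H(0)$ for $t\le0$. The left side becomes
\[
\sum p_i\int_{L-a_i}^L\bar H\,dt=hL+\chi C-\tfrac12D\sum p_ia_i^2+o(1) \ .
\]
On the right the integrand becomes $1+L-u$ for $u\le L$ and $e^{L-u}$ for $u>L$. After subtracting $L$, it decreases to $1-u$ as $L\to\infty$. Since $\nu_0$ has mass $h$, monotone convergence gives
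\[
\chi C-\tfrac12D\sum p_ia_i^2=h-\int u\,d\nu_0 \ .
\]
This is [C], and it shows that the integral is finite. As a check, the area-preserving case $p_i=r_i$ has $\int u\,d\nu_0=\chi+\frac12\sum p_ia_i^2$, so that $C=0$.

\section{Twin Strips Prevent Rapid Convergence}

Suppose that strip 1 lies below strip 2. The maps $f_1\circ f_2$ and $f_2\circ f_1$ have the same slope, so they differ by a constant $d>0$. The steady state therefore contains two identical copies of itself, a distance $d$ apart. Because it is singular, these twins put a sharp peak into $\nu$.

To measure the peak, let $Y$ and $Y'$ be independent with distribution $\mu$. The weights $p_w^2r_w^{-D_2}$ sum to one over each $W(\tau)$. For $\eta<1$, therefore,
\[
{\rm Prob}(|Y-Y'|\le\eta)\ \ge\sum_{w\in W(-\ln\eta)}p_w^2\ \ge\ (e^{-A}\eta)^{D_2} \ .
\]
The points $y=f_1f_2(Y)$ and $z=f_2f_1(Y')$ lie in different strips, with $z-y=d+r_1r_2(Y'-Y)$. On such pairs $\Lambda_0\ge\mu\times\mu$. Taking $\eta=d\epsilon/2$ and $u_*=-\ln d$,
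\[
\nu_0[u_*-\epsilon,u_*+\epsilon]\ge c\,\epsilon^{D_2} \qquad (0<\epsilon\le1) \ .
\]

Iterating [V] repeats this peak at every smaller scale. For each $s$,
\[
\nu\ge U(s)\,\nu_0(\,\cdot-s) \ ,\qquad U(s)=\sum_{a_w=s}p_w \ .
\]
No cancellation is possible, since all the terms are positive.

Some of the weights $U(s)$ are large. The group generated by the $a_i$ is isomorphic to $\mathbb Z^\rho$, so $a_w$ performs a random walk on that lattice. Consider the word lengths from $n$ to $n+\sqrt n$. By Chebyshev's inequality, at each of them the walk is, with probability at least $1/2$, within $K\sqrt n$ of its mean position at time $n$. That ball has at most $Kn^{\rho/2}$ lattice points, which share a total weight of at least $\sqrt n/2$. So there is a point $s_n$ with
\[
s_n=n\chi+O(\sqrt n) \ ,\qquad U(s_n)\ge c\,n^{(1-\rho)/2} \ . \tag*{[ U ]}
\]

Apply [B] at $u=s_n+u_*$. For a fixed $c_1\in(0,1]$,
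\[
c_1n^{(1-\rho)/2}\epsilon^{D_2}\le4\epsilon+\frac K\epsilon\max_{|t-u|\le2\epsilon}|\bar R(t)-C'| \ .
\]
Choose $\epsilon^{1-D_2}=c_1n^{(1-\rho)/2}/8$, making the left side $8\epsilon$. Then some $t_n=n\chi+O(\sqrt n)$ satisfies
\[
|\bar R(t_n)-C'|\ge4\epsilon^2/K\ge c\,t_n^{-(\rho-1)/(1-D_2)} \ .
\]
Finally, [E1] and the Lipschitz bound supply an integer $N$, with $\ln N=t_n+o(1)$, such that $R(\ln N,\theta)=\bar R(t_n)+O(e^{-\beta t_n})$ for all $\theta$. This proves part (c) and completes Theorem 1.

\section{Where 1.7897 and 1.7415 Come From}

\subsection{Finitely Many Iterations}

Coarse-grained entropy first follows the shrinking phase volume and then saturates, as Breymann, T\'el, and Vollmer explained\cite{btv}. The whole crossover can now be given with vanishing error. Let $H^{(n)}(t,\theta)$ be the mesh entropy of $\mu^{(n)}$. Let $S_n$ be the value of $a_w$ for a random word of length $n$.

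\medskip\noindent{\bf Theorem 2.} {\it If $\rho\ge2$ then, uniformly in $\theta$, as $n$ and $t$ tend to infinity in any manner,
\[
H^{(n)}(t,\theta)=Dt+(1-D)\,\langle\max(t-S_n,0)\rangle+C\,{\rm Prob}(S_n>t)+o(1) \ .
\]}

{\it Proof.} Let $X_n(t,\theta)$ be the left side minus the three explicit terms. The chain rule and conditioning on the first letter show that $X_n$ obeys [R], with $X_{n-1}$ on the right. By [M] its $G$ term is at most $Ke^{-\alpha t}$, uniformly in $n$.

Fix $T>A$ and an integer $k>T/\min a_i$. Iterate until the first step $j$ at which $j=n$ or $s=t-S_j\le T$. As in [S], $X_n$ is the expectation of $X_{n-j}(s,\cdot)$, up to $O(e^{-\alpha T})$. There are three cases.

[1] If $s>T$ then $j=n$. Here $X_0=H^{(0)}-s=O(e^{-T})$, since only the two end bins are incomplete.

[2] If $s\le T$ and $n-j\ge k$ then $X_{n-j}=H^{(n-j)}-Ds-C$. The distribution functions of $\mu^{(n)}$ converge uniformly to that of $\mu$, and at most $Ke^T$ bins are involved. So $X_{n-j}$ differs from $R(s,\cdot)-C$ by an amount that vanishes uniformly as $k\to\infty$. Here $s>T-A$.

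[3] Otherwise $|X_{n-j}|\le K(T+1)$ and $t-T\le S_n\le t-T+kA$. The $a_i$ are not all equal, so by the central limit theorem this event has probability tending to zero with $n$, uniformly in $t$.

Let $n,t\to\infty$, then $k\to\infty$, then $T\to\infty$, and use Theorem 1(a). $\square$
\medskip

If $n/t\to\ell$, the apparent dimension in the square tends to
\[
1+\max\big(D,\ 1-(\chi-h)\ell\big) \ .
\]
N2 has $\chi-h=\frac13\ln2$. Mapping areas $n$ times on a mesh $3^{-n}$ means $\ell=1/\ln3$, which gives $2-\ln2/(3\ln3)=1.78969$. The steady state needs $\ln3/\chi=1.266$ iterations for each ternary digit, and the area method supplies only one.

\subsection{Ternary Meshes Are Averages of Coarse Binary Meshes}

On a mesh of $3N$ bins the boundary between N2's strips is a mesh point. Then $G=0$, and [R] reads $R_{3N}=\frac23R_N+\frac13R_{2N}$. Induction gives the exact identity
\[
R_{3^n}=\sum_{j=0}^n\binom nj\Big(\frac23\Big)^{n-j}\Big(\frac13\Big)^j\,R_{2^j} \ .
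\]
For $n=20$ the weights have mean $j=6.7$ and standard deviation 2.1. The remainder on a mesh of $3^{20}$ bins is thus governed by binary meshes of a few tens to a few hundreds of bins.

A straight line drawn through two values of $H/t$, plotted against $1/t$, has intercept
\[
D+\frac{R(t_2,0)-R(t_1,0)}{t_2-t_1} \ .
\]
An intercept of 0.7415 records a rise in $R$ of about 0.009 per ternary refinement. Theorem 1 shows that this rise must die out, and the identity shows that the ternary sequence lags far behind the binary one. Published values fit this picture. The dimensions 0.715 for $3^5$ bins and 0.745 for $2^8$ bins\cite{hhs} correspond to $R\approx-0.10$ and $R\approx+0.06$. I have not evaluated the binomial sum, and make no claim to have reproduced the digits 0.7415.

\section{Fat Baker Maps, with Overlapping Strips}

Now let the strips overlap arbitrarily, as in Alexander and Yorke's fat Baker Map\cite{ay}. Assume only that the $f_i$ have no common fixed point. The dimension of $\mu$ is then\cite{fh} $D=[\,h-H(I|Y)\,]/\chi$. With this $D$, [R] holds with
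\[
G(t,\theta)=H(I|Q)-H(I|Y)\ge0 \ .
\]

\medskip\noindent{\bf Theorem 3.} {\it If $\rho\ge2$ then $R(t,\theta)$ tends, uniformly in $\theta$, to a limit in $[-\infty,\infty)$. The limit is finite exactly when $\int_0^\infty\bar G\,dt<\infty$. If $\rho=1$ and $D<1$ then $R_N$ has no finite limit.}
\medskip

{\it Proof.} The bound [M] for $\mu$ holds with some $\alpha\in(0,1)$, by Proposition 2.2 of Feng and Lau\cite{fl}. So [H], [P], [A], [B], and the Lipschitz bound remain valid. Averaging and integrating [R] gives
\[
\int_0^L\bar G\,dt=\sum p_i\Big(\int_{-a_i}^0\bar R\,dt-\int_{L-a_i}^L\bar R\,dt\Big)=-\chi\bar R(L)+O(1) \ .
\]
Since $E\le\ln2$, a divergent integral forces $R\to-\infty$ uniformly. Suppose from now on that the integral converges, so that $R$ is bounded for $t\ge-3A$.

Let $Q'$ be the bin number on a coarser mesh of width $e^{-s}$, with $s\le t$. Then $H(I|Q)\le H(I|Q')+H(Q'|Q)$. With a random offset the coarse mesh cuts a given fine bin with probability $e^{s-t}$, and never cuts it twice. Hence $G(t,\theta)\le\bar G(s)+e^{s-t}$. Averaging over $s\in[t/4,t/2]$,
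\[
G(t,\theta)\le\frac4t\int_{t/4}^{t/2}\bar G\,ds+e^{-t/2} \ .
\]
Sum this over values $t>T\ge1$ spaced at least $\min a_i$ apart. The total is at most $K\int_{T/4}^\infty\bar G\,ds+Ke^{-T/2}$, which tends to zero with increasing $T$. So [S] holds with this error. The proofs of the Lemma, [E1], and [E2] go through with $o(1)$ bounds on $E$. The argument following [T] then gives a finite limit when $\rho\ge2$.

Now let $\rho=1$ and $D<1$, and suppose that $R_N\to C'$. By [E1] and the Lipschitz bound, $\bar R\to C'$. Then [B] gives
\[
\limsup_{u\to\infty}\nu[u-\epsilon,u+\epsilon]\le4\epsilon \qquad (0<\epsilon\le1) \ .
\]
Twins will contradict this. Two of the maps do not commute, so we can number them to make $f_2\circ f_1-f_1\circ f_2=d\in(0,1)$. By [U] there are arbitrarily large $s$ with $U(s)\ge c$. Let $\sigma$ be the probability measure proportional to $\sum_{a_w=s}p_wf_{w12}\mu$.

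Extend each word of $W(s)$ by two letters. This writes $\mu=\omega\sigma+(1-\omega)\sigma'$, with $\omega=p_1p_2U(s)\ge c$, where $\sigma'$ is a mixture of copies $f_v\mu$ with $s\le a_v\le s+3A$. Using the words $w21$ instead shows that $\mu$ also dominates $\omega$ times the translate of $\sigma$ by $de^{-s}$.

Divide coarse bins of width $e^{-s}$ into $k\ge2/d$ fine bins each. Let $h_k$ denote the conditional entropy of the fine bin given the coarse one. Since $R$ is bounded, $h_k=D\ln k+O(1)$ for $\mu$ and for each copy $f_v\mu$. Conditional entropy is concave in the measure. Therefore $h_k(\sigma')\ge D\ln k-K$, and in turn $h_k(\sigma)\le D\ln k+K$, uniformly in $s$ and $k$.

For a fine bin $B$, let $B^+$ be the union of its coarse bin and the next one above. If $y\in B$ and $z\in B+de^{-s}$, then $[y,z]\subset B^+$, and $-\ln(z-y)$ is within $\epsilon=2/(kd)$ of $u=s-\ln d$. Thus
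\[
\nu[u-\epsilon,u+\epsilon]\ge\omega^2\sum_B\frac{\sigma(B)^2}{\mu(B^+)}
\ge\omega^2\exp\sum_B\sigma(B)\ln\frac{\sigma(B)}{\mu(B^+)}
\ge\frac{\omega^2}2e^{-h_k(\sigma)}\ge c\,k^{-D} \ .
\]
The second inequality is Jensen's. The third is the log-sum inequality for the coarse bins, over which the $\mu(B^+)$ sum to at most 2. Letting $s\to\infty$ gives $ck^{-D}\le8/(kd)$, which is false for large $k$. $\square$

\section{Summary}

A compressible Baker Map has a limiting dimensional entropy exactly when its contractions are incommensurate. N2, its inverse, and the inverse of N3 have one, while N3 does not. Time reversibility plays no part in the distinction. The twin copies that keep N3 oscillating also limit N2 to logarithmic convergence. The estimate 1.7897 comes from too few iterations, and 1.7415 from a drift in the remainder which cannot persist.

The upper and lower exponents in Theorem 1 do not match, so the exact rate remains open. So does the question of which overlapping maps have a finite constant. A numerical evaluation of [C] for N2 would give future binning studies a second number to aim for.

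\end{document}
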